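\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{\bf Stability of Non-Supersymmetric Stringy Attractors with General Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-supersymmetric attractors in type $IIA$ supergravity on a Calabi-Yau threefold,
keeping the perturbative corrections to the pre-potential exactly. We allow any number $n$ of
K\"ahler moduli and general $D0-D2-D4-D6$ charges. On the aligned branch, which has $(n-1)$
massless modes at leading order, we obtain all $2n$ masses in closed form. Above an explicit
volume, the attractor is stable if and only if $\chi\,\Delta\cdot J<0$. Here $\chi$ is the Euler
number, $J$ is the K\"ahler class at the horizon and $\Delta$ is a quadratic expression in the
charges. In particular $D0-D4$ attractors are stable for $\chi<0$, $D2-D6$ attractors are stable
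for $\chi>0$, and every threefold with $\chi\neq0$ has an open cone of charges with stable
attractors. We also show that the flat directions of the $D0-D6$ system, which had been argued to
survive the corrections, are lifted by a potential proportional to $\chi\, c_2\cdot J$.
\end{abstract}

\newpage
\section{Introduction}

At the horizon of an extremal black hole in $N=2$ supergravity, the vector multiplet scalars sit
at a critical point of an effective potential which is fixed by the charges
\cite{FKS,FGK}. This attractor mechanism does not need supersymmetry. A critical point attracts
the nearby solutions provided the mass matrix of the potential is positive \cite{GIJT}.
Supersymmetric critical points always pass this test, while the others have to be examined one by
one. For type $IIA$ theory at large volume, with $n$ K\"ahler moduli, the standard
non-supersymmetric solution is a borderline case: it has $(n+1)$ massive and $(n-1)$ massless
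modes \cite{TT,NTT}. The massless modes are flat directions for the $D0-D6$ system \cite{NTT} and
in symmetric models \cite{FM}. Otherwise they generically acquire a quartic potential \cite{NTT}.

An arbitrarily small correction can therefore decide whether these solutions are stable. To all
orders in sigma model perturbation theory the pre-potential is \cite{CDGP,HKTY}
\begin{equation}\label{prep}
F=D_{abc}\frac{X^aX^bX^c}{X^0}+\alpha_{0a}X^aX^0+i\beta (X^0)^2 \ ,\qquad
\alpha_{0a}=-\frac{c_{2a}}{24}\ ,\qquad \beta=-\frac{\zeta(3)\chi}{16\pi^3}\ ,
\end{equation}
where $6D_{abc}$ are the intersection numbers, $c_2$ is the second Chern class and $\chi$ is the
Euler number. The second term amounts to a redefinition of the charges \cite{BMR}. The third term
changes the geometry of the moduli space.

The effect of the $\beta$-term has been studied for particular charges. Bellucci, Ferrara, Marrani
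and Shcherbakov treated the one parameter model \cite{BFMS1} and, largely numerically, the $st^2$
model \cite{BFMS2}. In the latter they found that the flat direction is lifted for $D0-D4$ and
$D2-D6$ charges but not for $D0-D6$ charges, and they left the reason for this difference open.
Dominic and Tripathy \cite{DT} computed the $D0-D4$ mass matrix for any $n$ and derived stability
conditions for $n=2,3$. They concluded that stability depends on the intersection numbers and the
charges, argued that the $D0-D6$ flat directions survive, and conjectured that the $D0-D4-D6$
system behaves like the $D0-D4$ system. Recently Zhang and Zhou \cite{ZZ} showed that the leading
order spectrum is the same along a whole ``aligned'' branch of attractors, which consists of two
phases separated by the $D0-D6$ charges. They also observed that the expansion used in \cite{DT}
corresponds to $\chi>0$, and found that this sign destabilizes the $D0-D4$ attractors of two
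parameter models.

In the present paper we solve the problem on the entire aligned branch, for every $n$ and exactly
in $\beta$. The answer is controlled by
\begin{equation}\label{Delta}
\Delta_a=3D_{abc}\,p^bp^c-p^0q_a-\frac{(p^0)^2}{24}\,c_{2a}\ ,
\end{equation}
a combination familiar from Shmakova's supersymmetric solution \cite{Shmakova}. We will see that
the $(n-1)$ light modes have a common mass, whose sign is exactly that of $-\chi\,\Delta\cdot J$.
The two phases thus respond to the correction in opposite ways, and the wall $\Delta=0$ between
them is the only place where massless modes remain when $\chi\neq0$. This explains the pattern
found in \cite{BFMS2} and settles the $D0-D4-D6$ conjecture. It also corrects two conclusions of
\cite{DT}. The stability of the $D0-D4$ attractor depends on the sign of $\chi$ alone. Moreover
the $D0-D6$ charges are moved off the wall by $c_2$, so that their flat directions are lifted.

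The paper is organized as follows. In \S2 we fix our conventions and describe the aligned branch.
In \S3 we find the attractors and their masses for general charges and derive the stability
criterion. In \S4 we apply it to the $D0-D4$, $D0-D4-D6$ and $D2-D6$ systems. In \S5 we compute
the potential along the flat directions of the $D0-D6$ system, without assuming alignment. We
conclude in \S6. The algebra is given in three appendices.

\section{Preliminaries}

We consider a Calabi-Yau threefold with $h^{2,0}=0$ and $h^{1,1}=n\ge2$, and work in the two
derivative theory defined by (\ref{prep}). The hypermultiplets decouple. We set $X^0=1$ and
$X^a=x^a=b^a+iJ^a$, with $J$ in the K\"ahler cone, and we write
\begin{equation}
D(u,v,w)=D_{abc}u^av^bw^c\ ,\qquad (J^2)_a=D_{abc}J^bJ^c\ ,\qquad \cV=D(J,J,J)\ .
\end{equation}
Thus $\cV$ is the volume. A class of unit volume will be denoted by $\hat J$. The K\"ahler
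potential is given by
\begin{equation}\label{kahler}
e^{-K}=2\,{\rm Im}\big(\bar X^I\partial_IF\big)=8\cV(1+s)\ ,\qquad s=\frac{\beta}{2\cV}\ .
\end{equation}
The relative sign of the two terms is important for us. For the quintic, (\ref{kahler}) gives
$\frac{20}{3}J^3+50\,\zeta(3)/\pi^3$, as in \cite{CDGP}. Note that $s>0$ when $\chi<0$.

The superpotential $W=q_IX^I-p^I\partial_IF$ equals $w(x)-2i\beta p^0$, where $w$ is the real
polynomial
\begin{equation}
w(x)=\tilde q_0+\tilde q\cdot x-3D(p,x,x)+p^0D(x,x,x)\ ,
\end{equation}
with $\tilde q_0=q_0-\alpha_{0a}p^a$ and $\tilde q_a=q_a-p^0\alpha_{0a}$. The effective potential
is \cite{FGK}
\begin{equation}
V=e^K\left(|W|^2+g^{a\bar b}\,\nabla_aW\,\overline{\nabla_bW}\right)\ ,\qquad
\nabla_aW=\partial_aW+W\partial_aK\ .
\end{equation}
By an attractor we mean a critical point of $V$. Its entropy is $\pi V$, and it is
non-supersymmetric if $\nabla_aW\neq0$. We call it stable if the Hessian of $V$ is positive
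definite. The masses $\mu$ are the eigenvalues of the Hessian with respect to the metric,
normalized so that $\delta V=\mu\,V g_{a\bar b}\,\delta x^a\delta\bar x^b$ along an eigenvector.

A real class $u$ is primitive if $D(J,J,u)=0$. By the Hodge index theorem \cite{Voisin},
\begin{equation}\label{hodge}
\langle u,v\rangle=-D(J,u,v)/\cV
\end{equation}
is positive definite on the $(n-1)$ dimensional space of primitive classes. We write $|\cdot|$ for
the corresponding norm, and use it to identify this space with its dual. Differentiating
(\ref{kahler}), we find for primitive $u,v$
\begin{equation}\label{metric}
g(J,J)=\frac{3(1-2s)}{4(1+s)^2}\ ,\qquad g(J,u)=0\ ,\qquad
g(u,v)=\frac{3\langle u,v\rangle}{2(1+s)}\ .
\end{equation}
The metric is positive for $-1<s<1/2$, and we assume this throughout. It is convenient to trade
$s$ for
\begin{equation}\label{kdef}
k=\frac{1+s}{1-2s}\in(0,\infty)\ ,
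\end{equation}
in terms of which
\begin{equation}\label{kid}
s=\frac{k-1}{2k+1}\ ,\quad 1+s=\frac{3k}{2k+1}\ ,\quad 1-2s=\frac{3}{2k+1}\ ,\quad
1+4s=\frac{3(2k-1)}{2k+1}\ .
\end{equation}
The uncorrected theory has $k=1$.

We now expand $w$ about the value of the axions:
\begin{equation}\label{shift}
w(b+z)=A+Q\cdot z-3D(P,z,z)+p^0D(z,z,z)\ .
\end{equation}
Here $A=w(b)$, $P=p-p^0b$ and $Q=\tilde q-6D(p,b,\cdot)+3p^0D(b,b,\cdot)$. The combination
$3D(P,P,\cdot)-p^0Q$ does not depend on $b$, and it equals the $\Delta$ of Eq.(\ref{Delta}). We
define
\begin{equation}
B=D(P,J,J)\ ,\qquad C=Q\cdot J\ ,\qquad E=p^0\cV\ ,
\end{equation}
and split off the primitive parts of the charges:
\begin{equation}
P=\frac{B}{\cV}\,J+P_\perp\ ,\qquad Q=\frac{C}{\cV}\,J^2+Q_\perp\ .
\end{equation}
Following \cite{ZZ}, we call a point {\it aligned} if $P_\perp=0$ and $Q_\perp=0$. At such a point
\begin{equation}\label{DeltaJ}
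\Delta=\frac{3B^2-CE}{\cV^2}\,J^2\ ,\qquad \Delta\cdot J=\frac{3B^2-CE}{\cV}\ .
\end{equation}
If $b+iJ$ is aligned then, by (\ref{shift}), so is every point $b+tJ$ with ${\rm Im}\,t>0$. We
will refer to this set as an aligned line.

Aligned lines are easy to list. For $p^0\neq0$ they exist precisely when $\Delta=d\,\hat J^2$ for
some K\"ahler class $\hat J$ and real $d$. The line and the restriction of $w$ to it are then
\begin{equation}\label{line}
x=\frac{p}{p^0}+t\hat J\ ,\qquad w=\hat q-\frac{d}{p^0}\,t+p^0t^3\ ,\qquad
\hat q=w(p/p^0)\ .
\end{equation}
This is an open condition on the charges. Indeed, $-\ln\cV$ has positive definite Hessian on the
K\"ahler cone, by (\ref{metric}) at $s=0$, and the cone is convex. Its gradient $-3J^2/\cV$ is
therefore a diffeomorphism onto an open set. So the classes $J^2$ fill an open cone ${\cal C}$,
and $\Delta\in\pm{\cal C}$ determines $\hat J$ uniquely. For $p^0=0$ and $p\neq0$ we need $\pm p$
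to be K\"ahler. The line is then $x=b_0+t\hat J$, with $\hat J\propto p$ and
$6D(p,b_0,\cdot)=\tilde q$. The solutions of \cite{TT,NTT} and the $D0-D4$ solution of \cite{DT}
are all aligned.

\section{The $D0-D2-D4-D6$ system}

\subsection{The attractor points}

From (\ref{shift}) we have $J^a\partial_aW=C-3E-6iB$. From (\ref{kahler}) we have
$J^a\partial_aK=3i/(2(1+s))$, and $u^a\partial_aK=0$ for primitive $u$. Hence, at any point of the
moduli space,
\begin{equation}
J^a\nabla_aW=\frac{3i}{2(1+s)}\,Y\ ,\qquad
u^a\nabla_aW=Q_\perp\cdot u+6i\cV\langle P_\perp,u\rangle\ ,
\end{equation}
where
\begin{align}
W&=A+3B+i\big(C-(1+4s)E\big)\ ,\nonumber\\
Y&=A-(1+4s)B+\tfrac{i}{3}(1-2s)(C+3E)\ .\label{WY}
\end{align}
Using (\ref{metric}) we obtain the exact expression
\begin{equation}\label{pot}
V=e^K\Big(|W|^2+(2k+1)|Y|^2\Big)+\frac{|Q_\perp|^2}{12\,\cV}+3\cV\,|P_\perp|^2\ .
\end{equation}
The last two terms do not contain $\beta$.

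Suppose that we displace an aligned point by $u+iv$, with $u$ and $v$ primitive. Then
$\cV,A,B,C,E$ change only at second order (see appendix B), and the last two terms of (\ref{pot})
are of second order as well. So the derivative of $V$ in the primitive directions vanishes at
every point of an aligned line. This has two consequences. A critical point of the restriction of
$V$ to the line is a critical point of $V$. Also, the mass matrix at such a point does not mix the
two directions along the line with the $2(n-1)$ primitive directions.

On the line we write $t=t_1+it_2$, so that $\cV=t_2^3$. In appendix A we show that
\begin{equation}\label{eom}
2it_2\,\partial_tV=-\frac{2(2k+1)}{k}\,e^K\left(Y\overline W+k^2\,\overline Y^{\,2}\right)\ .
\end{equation}
The solution $Y=0$ is supersymmetric. All the other aligned attractors are given by
\begin{equation}\label{sol}
Y=re^{i\theta}\ ,\qquad W=-k^2re^{3i\theta}\ ,\qquad r>0\ .
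\end{equation}
Since (\ref{WY}) can be inverted for $A,B,C,E$, this gives the charges explicitly in terms of the
attractor point, a scale $r$ and an angle $\theta$. The potential at the attractor is
\begin{equation}\label{Vcrit}
V=e^Kr^2N\ ,\qquad N=k^4+2k+1\ .
\end{equation}

\subsection{The mass matrix}

The two blocks of the mass matrix are diagonalized in appendices A and B. The masses along the
line are
\begin{equation}\label{nu}
\nu_\pm=\frac{2}{N}\Big(5k^4+2k+1\pm2k^2\big|2k^2e^{2i\theta}-\lambda\big|\Big)\ ,\qquad
\lambda=(k-1)(3k+2)\ .
\end{equation}
The primitive block is a $2\times2$ matrix tensored with the form (\ref{hodge}). Its masses are
\begin{equation}\label{mu}
\mu_\pm=\frac{2k}{N}\Big(k(k^2+1)\pm\big|2k^2e^{2i\theta}-(k^2-1)\big|\Big)\ ,
\end{equation}
each with multiplicity $(n-1)$. These are all the $2n$ masses. The intersection numbers enter them
only through $k$ and $\theta$. At $k=1$ we get $\nu_+=6$, $\nu_-=\mu_+=2$ and $\mu_-=0$, which is
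the leading order spectrum of \cite{TT,ZZ}.

Clearly $\nu_+$ and $\mu_+$ are positive. The signs of the other two masses can be read off from
the products. From (\ref{mu}),
\begin{equation}\label{muprod}
\mu_+\mu_-=\frac{4k^2}{N^2}\,(k^2-1)\,\Lambda\ ,\qquad \Lambda=(k^2-1)^2+4k^2\cos2\theta\ .
\end{equation}
The same function $\Lambda$ appears when we evaluate (\ref{DeltaJ}) on the solution (\ref{sol}).
As shown in appendix B,
\begin{equation}\label{DeltaLambda}
\frac{\Delta\cdot J}{V}=\frac{2k+1}{2kN}\,\Lambda\ .
\end{equation}
Since $k^2-1=(k+1)(2k+1)s$, we arrive at the exact relation
\begin{equation}\label{main}
\boxed{\ \mu_+\mu_-=\frac{4k^3(k+1)}{k^4+2k+1}\ \frac{\beta\ \Delta\cdot J}{\cV\,V}\ }
\end{equation}
Thus $\mu_-$ has the sign of $-\chi\,\Delta\cdot J$ wherever the metric is positive. At large
volume $\mu_+=2+O(s)$ uniformly in $\theta$, and so
\begin{equation}\label{light}
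\mu_-=-\frac{\zeta(3)}{16\pi^3}\,\frac{\chi\ \Delta\cdot J}{\cV\,V}\,\big(1+O(s)\big)\ .
\end{equation}

\subsection{Stability}

It remains to examine $\nu_-$. We use (\ref{muprod}) to eliminate $\cos2\theta$ in favour of
$\Lambda$, and obtain from (\ref{nu})
\begin{equation}\label{nuprod}
\nu_+\nu_-=\frac{4}{N^2}\Big(R(k)+4k^4\lambda\Lambda\Big)\ ,
\end{equation}
where
\begin{align}
R(k)&=(5k^4+2k+1)^2-4k^4\big(4k^4+\lambda^2+\lambda(k^2-1)^2\big)\nonumber\\
&=-12k^{10}+4k^9+5k^8+16k^7+16k^6+8k^5+2k^4+4k^2+4k+1\ .
\end{align}
The coefficients of $R$ change sign once, so $R$ has a single positive root. Since $R(0)=1$ and
$R(3/2)=2119/16$, we have $R>0$ for $0<k\le3/2$, that is, for $-1<s\le1/8$. Furthermore
$\lambda\Lambda$ has the same sign as $\mu_-$. In this range, therefore, $\mu_-\ge0$ implies
$\nu_->0$.

Finally we look at the case $\Delta\cdot J=0$, which by (\ref{DeltaJ}) means $\Delta=0$. If
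$p^0\neq0$, then (\ref{line}) is an aligned line for every $\hat J$, and the potential on it does
not depend on $\hat J$. The attractor then belongs to an $(n-1)$ parameter family. If $p^0=0$,
then $B=0$ and hence $p=0$. In that case $V$ is invariant under the shifts of $b$ by primitive
classes, and we again have an $(n-1)$ parameter family. We have proved the following.

\begin{quote}\it
Consider an aligned non-supersymmetric attractor with $-1<s\le1/8$. If $\chi\,\Delta\cdot J<0$ it
is stable. If $\chi\,\Delta\cdot J>0$ it has at least $(n-1)$ negative masses. If $\chi=0$ or
$\Delta=0$ it has $(n+1)$ positive and $(n-1)$ vanishing masses, and for $\Delta=0$ the massless
modes are exactly flat.
\end{quote}

For $\chi\ge0$ the restriction on $s$ is just the positivity of the metric. For $\chi<0$ it reads
$\cV\ge\zeta(3)|\chi|/(4\pi^3)$, and it holds whenever $\cV\ge|\chi|/100$. At smaller volumes the
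criterion has to be supplemented by the positivity of (\ref{nuprod}).

\subsection{Existence}

So far we have started from the attractor point. We now start from charges which admit an aligned
line, and assume that $w(t)$, regarded as a binary cubic form, has negative discriminant. For
$p^0\neq0$ this means $27(p^0)^4\hat q^2>4d^3$, and for $p^0=0$ it means $w(b_0)D(p,p,p)<0$. At
$\beta=0$ the solution is that of the $t^3$ model \cite{TT,SV}. We rederive it in a form which
allows a uniform treatment of the correction.

A real binary cubic of negative discriminant is $GL(2,{\mathbb R})$ equivalent to $t^3+1$. Hence
$w=\ell_1^3+\ell_2^3$, with $\ell_1,\ell_2$ independent real affine functions of $t$. Let $t_0$ be
the root of $\ell_1^2+\ell_2^2$ in the upper half plane and put
$z=(t-{\rm Re}\,t_0)/{\rm Im}\,t_0$. After exchanging $\ell_1$ and $\ell_2$ if necessary,
\begin{equation}
\ell_1=a\,(z\cos\phi+\sin\phi)\ ,\qquad \ell_2=a\,(\cos\phi-z\sin\phi)
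\end{equation}
for some $a>0$ and some angle $\phi$. At $z=i$ and $\beta=0$ we find $W=a^3(1-i)e^{-3i\phi}$ and
$Y=W-\frac{2i}{3}\partial_zw=a^3(1+i)e^{-i\phi}$. This is (\ref{sol}) with $k=1$ and
$\theta=\pi/4-\phi$.

Now restore $\beta$. Up to a constant factor, the potential on the line is an analytic function of
$z$, $\phi$ and $s_0=\beta/(2({\rm Im}\,t_0)^3)$ only. At $s_0=0$ it has a non-degenerate minimum
at $z=i$, with masses $2$ and $6$, for every $\phi$. The implicit function theorem and the
compactness of the circle then give a number $\epsilon>0$, independent of the threefold and of the
charges, with the following property. Whenever $|s_0|<\epsilon$, there is an aligned
non-supersymmetric attractor at $z=i+O(s_0)$, and it has $s\le1/8$.

For $\chi\neq0$, consider the charges which satisfy
\begin{equation}
p^0\neq0\ ,\qquad -\chi\Delta\in{\cal C}\ ,\qquad 27(p^0)^4\hat q^2>4d^3\ ,\qquad
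|s_0|<\epsilon\ .
\end{equation}
These conditions are open and are invariant under an overall rescaling of the charges. They can be
met by choosing $q_a$ suitably and then taking $|q_0|$ large, since
${\rm Im}\,t_0\simeq|\hat q/p^0|^{1/3}$ in that limit. An open cone contains infinitely many
lattice points, and we conclude:

\begin{quote}\it
Every Calabi-Yau threefold with $\chi\neq0$ has an open cone of charges which support stable
aligned non-supersymmetric attractors, with all the vector multiplet moduli massive.
\end{quote}

\section{The $D0-D4$, $D0-D4-D6$ and $D2-D6$ systems}

We begin with the $D0-D4$ system, with $p$ a K\"ahler class. Here $\Delta=3D(p,p,\cdot)$, so
$\Delta\cdot J>0$. The axion free solution $x=i\tau p$ has $C=E=0$, and we may take $\theta=0$ or
$\pi$. With $D=D(p,p,p)$ and $s=\beta/(2D\tau^3)$, the condition $W=-k^2Y$ becomes
\begin{equation}\label{d0d4}
\tilde q_0\,(2-2s+5s^2)+D\tau^2\,(2-18s+3s^2-4s^3)=0\ .
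\end{equation}
This is the ninth order equation of \cite{BFMS1,DT}. The masses in the primitive directions reduce
to
\begin{equation}
\mu_\pm=\frac{2k(k^2+1)(k\pm1)}{k^4+2k+1}\ ,
\end{equation}
so that $\mu_-\simeq3s$ at large volume. The attractor is unstable for $\chi>0$. For $\chi<0$, the
second polynomial in (\ref{d0d4}) equals $2$ at $s=0$ and is negative at $s=1/8$, while the first
is always positive. By continuity, (\ref{d0d4}) has a solution with $0<s<1/8$ for every
$\tilde q_0<0$. So for $\chi<0$, {\it all} $D0-D4$ charges with $p$ K\"ahler and $\tilde q_0<0$
support a stable attractor.

Let us compare with \cite{DT}, where the variable $z_0$ obeys $z_0^3=-1/(2s)$. On primitive
classes, the ratio of the two blocks $M_b$ and $M_t$ given there is
$-3/(4z_0^3+1)=(k-1)/(k+1)$. This agrees with our $\mu_-/\mu_+$. The stability conditions of
\cite{DT} are derived for $z_0\gg1$, which is the case $\chi>0$ \cite{ZZ}. They require the matrix
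$D_{abc}p^c$ to be positive on primitive classes, which for $n=2$ is the condition
$\det(D_{abc}p^c)>0$. The Hodge index theorem gives the opposite sign. Those conditions therefore
cannot be met at a point where the metric is positive.

Next consider the $D0-D4-D6$ system, with $q_a=0$ and $p$ K\"ahler. Now
$\Delta=3D(p,p,\cdot)-(p^0)^2c_2/24$. Since ${\cal C}$ is an open cone, $\Delta\in{\cal C}$ when
$p/p^0$ is sufficiently large along a given K\"ahler direction. There is then an aligned line,
whose direction $\hat J$ is in general tilted slightly away from $p$, and $\Delta\cdot J>0$ on it.
The attractors of \S3.4 are thus stable for $\chi<0$ and unstable for $\chi>0$. In this regime the
$D0-D4-D6$ system does behave like the $D0-D4$ system, as conjectured in \cite{DT}. As $p/p^0$
decreases, however, $\Delta\cdot J$ eventually changes sign, and the criterion is reversed.

Finally, the $D2-D6$ system has $p^a=\tilde q_0=0$ and $\Delta=-p^0\tilde q$. By \S3.4 it has a
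non-supersymmetric attractor at large volume if $p^0\tilde q\in{\cal C}$ and $\tilde q/p^0$ is
large. This attractor is invariant under $b\to-b$, so $A=B=0$ and $\theta=\pm\pi/2$. For
$k^2>1/3$ we find
\begin{equation}
\mu_-=\frac{2k(k-1)(k^2-2k-1)}{k^4+2k+1}\simeq-3s\ .
\end{equation}
It is stable for $\chi>0$ and unstable for $\chi<0$, which is the reverse of the $D0-D4$ case. In
symmetric models these two systems are related by duality at leading order. The $\beta$-term
breaks that duality and gives their light modes opposite masses.

\section{The $D0-D6$ system}

If the $\alpha$-term is dropped, the $D0-D6$ system has $\Delta=0$. By \S3.3 its flat directions
then persist exactly in $\beta$, for any $n$. This proves the behaviour seen numerically for the
$st^2$ model in \cite{BFMS2}. With the full pre-potential (\ref{prep}), on the other hand,
\begin{equation}\label{Deltad0d6}
\Delta=-\frac{(p^0)^2}{24}\,c_2\ .
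\end{equation}
For a threefold which is not flat, $c_2\cdot J>0$ for every K\"ahler class, because it is a
positive multiple of the integrated square of the curvature of the Ricci flat metric \cite{Yau}.
Hence $\Delta\neq0$. An aligned line exists only if $c_2\in{\cal C}$, and it is then unique. The
condition $c_2\propto J^2$ does appear in appendix A of \cite{DT}. There it is contracted to a
single equation, although its other $(n-1)$ components fix the direction of $J$.

One could still imagine that the flat directions survive as a family of unaligned attractors. We
now rule this out. At no extra cost, we take any fixed $p^0\neq0$, $p^a$ and $q_a$ with
$\Delta\neq0$, assume $\chi\neq0$, and let $|q_0|\to\infty$. Define
\begin{equation}
L=|\hat q/p^0|^{1/3}\ ,\qquad x=\frac{p}{p^0}+Lz\ ,\qquad
\sigma=-\frac{\Delta}{(p^0)^2L^2}\ ,\qquad \hat\beta=\frac{\beta}{L^3}\ .
\end{equation}
Then $V=|p^0\hat q|\,\hat V$. Here $\hat V(z)$ is the potential (\ref{pot}) with $\beta$ replaced
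by $\hat\beta$, and with
\begin{equation}\label{what}
w=\eta+\sigma\cdot z+D(z,z,z)\ ,\qquad \eta={\rm sign}(\hat q/p^0)\ .
\end{equation}
At $L=\infty$ it has a valley of minima $z=i\hat J$, where $\hat J$ runs over the surface $\Sigma$
of K\"ahler classes of unit volume \cite{NTT}.

Fix a compact region $\Sigma_0\subset\Sigma$. By the tube over $\Sigma_0$ we mean the set of
points $z=b+i(1+\rho)^{1/3}\hat J$ with $\hat J\in\Sigma_0$, and with $b$ and $\rho$ below a small
bound which is independent of $L$. The $(n+1)$ fields $b,\rho$ are massive. For large $L$ their
equations therefore have a unique solution in the tube for each $\hat J$. The attractors in the
tube correspond one to one to the critical points of the potential $V_{\rm red}(\hat J)$ obtained
by substituting this solution. In appendix C we show that
\begin{equation}\label{red}
\frac{V_{\rm red}(\hat J)}{|p^0\hat q|}={\rm const}
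+\frac{3\beta\ \Delta\cdot\hat J}{2(p^0)^2L^5}+O(L^{-6})\ .
\end{equation}
The constant does not depend on $\hat J$, and the error estimate also holds for the first two
derivatives on $\Sigma_0$. For the $D0-D6$ charges (\ref{Deltad0d6}), the second term is
\begin{equation}
\frac{\zeta(3)}{256\,\pi^3}\ \frac{\chi\ c_2\cdot\hat J}{L^5}\ .
\end{equation}

The function $\Delta\cdot\hat J$ is stationary on $\Sigma$ exactly where $\Delta\propto\hat J^2$.
By \S2 there is at most one such point $\hat J_*$. It is non-degenerate: if we rescale
$\hat J_*+v$ to unit volume, with $v$ primitive, the function becomes
$\Delta\cdot\hat J_*\,(1+|v|^2+\dots)$. The absence of critical points on a compact set, and the
presence of a single non-degenerate one in its interior, are both unaffected by perturbations
which are small together with two derivatives. In the second case the critical point must be the
aligned attractor of \S3.4, which lies in the tube for large $L$. We have thus shown:

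\begin{quote}\it
For large $|q_0|$, the tube over $\Sigma_0$ contains no attractor unless $\Delta\propto\hat J_*^2$
for some $\hat J_*\in\Sigma_0$. If $\hat J_*$ lies in the interior of $\Sigma_0$, the tube
contains exactly one attractor, and it is aligned. In particular, for $\chi\neq0$ no flat
direction of the $D0-D6$ system survives. Its attractor, if present, has $J^2\propto c_2$, and it
is stable for $\chi>0$ and unstable for $\chi<0$.
\end{quote}

As a check, (\ref{red}) and (\ref{metric}) give the light mass
$\beta\,\Delta\cdot\hat J_*/((p^0)^2L^5)$. This agrees with (\ref{light}), since
$J\simeq L\hat J_*$ and $V\simeq(p^0)^2L^3$.

\subsection{Two parameter models}

Both possibilities occur in familiar examples, whose topological data we take from \cite{HKTY}. We
write $J=a_1J_1+a_2J_2$ with $a_1,a_2>0$.

The degree $12$ hypersurface in ${\mathbb P}_{1,1,2,2,6}$ has $\chi=-252$ and $c_2=(52,24)$. Its
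non-zero intersection numbers are $J_1^3=4$ and $J_1^2J_2=2$. Hence
$J^2\propto(4a_1^2+4a_1a_2,\,2a_1^2)$, which is proportional to $c_2$ for $a_1=12a_2$. The line of
$D0-D6$ attractors collapses to a single point in the direction $12J_1+J_2$, and this point is
unstable.

The degree $18$ hypersurface in ${\mathbb P}_{1,1,1,6,9}$ has $\chi=-540$ and $c_2=(102,36)$, with
$J_1^3=9$, $J_1^2J_2=3$, $J_1J_2^2=1$ and $J_2^3=0$. Now
$J^2\propto((3a_1+a_2)^2,\,3a_1^2+2a_1a_2)$. The ratio of these two components is larger than $3$
throughout the K\"ahler cone, whereas $102/36<3$. So for large $|q_0|$ no attractor is left near
any given compact part of the valley. On both threefolds, the $D0-D4$ attractors of \S4 are stable
for every K\"ahler class $p$.

\section{Conclusion}

We have found the masses of all aligned non-supersymmetric attractors for the perturbatively exact
pre-potential, for any number of moduli. They are given by Eqs.(\ref{nu}) and (\ref{mu}), and by
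Eq.(\ref{main}) the light ones have the sign of $-\chi\,\Delta\cdot J$. At large volume, one phase
of the aligned branch is stable and the other is unstable, and the sign of the Euler number
decides which. The $D0-D6$ system lies slightly on the $D2-D6$ side of the wall because of $c_2$,
and its flat directions are lifted.

Our statements concern the two derivative theory defined by (\ref{prep}). World-sheet instantons
are exponentially small when all curves are large, whereas the light mass falls only as a power.
Higher derivative terms in space-time are suppressed by scaling up all the charges, which changes
neither the attractor point nor the masses (see also \cite{ZZ}). We therefore expect the criterion
to hold in string theory in this regime, but we have not computed either effect.

Some questions remain. For $\chi=0$ the massless modes persist, and the quartic terms of
\cite{NTT} have to be taken into account. We have also not classified the unaligned attractors,
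except in the regime of \S5. They are relevant on the unstable side of the wall. If the quartic
terms make the leading order solution a strict local minimum, then a nearby local minimum must
survive a small correction, even though the aligned point has become a saddle. It would be
interesting to construct these displaced solutions explicitly.

\appendix

\section{Computational details for the modes along the line}

On an aligned line we define $\delta_j=t_2\,\partial/\partial t_j$ for $j=1,2$. From
(\ref{shift}),
\begin{equation}\label{deltas}
\delta_1(A,B,C,E,s)=(C,-E,-6B,0,0)\ ,\quad \delta_2(A,B,C,E,s)=(0,2B,C,3E,-3s)\ .
\end{equation}
Let $\partial_\pm=\delta_2\pm i\delta_1$, so that $\partial_+=2it_2\partial_t$ and
$\partial_-=-2it_2\partial_{\bar t}$. Acting on (\ref{WY}) we get $\partial_-W=0$ and
\begin{gather}
\partial_+W=12B+2i(C-3E)\ ,\qquad \partial_-Y=-\tfrac13(1-2s)\,\partial_+W\ ,\nonumber\\
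\partial_+Y=\tfrac{4i}{3}(1+s)(C+3E)\ .
\end{gather}
With the help of (\ref{kid}), these relations form a closed system:
\begin{gather}
\partial_+W=\frac{2k+1}{k}(W-Y)\ ,\qquad \partial_+Y=2k\,(Y-\overline Y)\ ,\qquad
\partial_-Y=\frac{Y-W}{k}\ ,\nonumber\\
\partial_\pm k=-(k-1)(2k+1)\ ,\qquad \partial_\pm K=-\frac{2k+1}{k}\ .
\end{gather}
We apply $\partial_+$ to $V=e^K(|W|^2+(2k+1)|Y|^2)$ and find
\begin{align}
\frac{e^{-K}\partial_+V}{2k+1}={}&-\frac{|W|^2+(2k+1)|Y|^2}{k}+\frac{(W-Y)\overline W}{k}
-2(k-1)|Y|^2\nonumber\\
&+2k\,(Y-\overline Y)\overline Y+\frac{Y(\overline Y-\overline W)}{k}\ .
\end{align}
The terms in $|W|^2$ and $|Y|^2$ cancel. The rest is $-2G/k$, where
$G=Y\overline W+k^2\overline Y^{\,2}$. This is Eq.(\ref{eom}). In the same way,
\begin{align}
\partial_-G&=\frac{2(k+1)}{k}\,G-\frac{|W|^2+(4k^4+2k+1)|Y|^2}{k}\ ,\nonumber\\
\partial_+G&=2k\,G-4k\,\overline Y\,\overline W-2k\lambda\,\overline Y^{\,2}\ .
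\end{align}
On the solution (\ref{sol}) we have $G=0$, and hence
\begin{equation}
\partial_-G=-\frac{r^2}{k}\,(5k^4+2k+1)\ ,\qquad
|\partial_+G|=2kr^2\,\big|2k^2e^{2i\theta}-\lambda\big|\ .
\end{equation}
At a critical point, $\partial_-\partial_+V=4t_2^2V_{t\bar t}$ and
$\partial_+\partial_+V=-4t_2^2V_{tt}$. By (\ref{metric}), $g_{t\bar t}=(2k+1)/(4k^2t_2^2)$.
Therefore
\begin{equation}
\frac{V_{t\bar t}}{g_{t\bar t}}=2e^Kr^2\,(5k^4+2k+1)\ ,\qquad
\frac{|V_{tt}|}{g_{t\bar t}}=4k^2e^Kr^2\,\big|2k^2e^{2i\theta}-\lambda\big|\ .
\end{equation}
The second variation is $V_{t\bar t}|\delta t|^2+{\rm Re}(V_{tt}\,\delta t^2)$, so the masses are
$(V_{t\bar t}\pm|V_{tt}|)/(Vg_{t\bar t})$. Using (\ref{Vcrit}) we obtain Eq.(\ref{nu}).

\section{Computational details for the primitive modes}

We start from an aligned point and shift $b\to b+u$, $J\to J+v$, with $u,v$ primitive. Then $P$
becomes $P-p^0u$ and $Q$ becomes $Q-6D(P,u,\cdot)+3p^0D(u,u,\cdot)$. To second order,
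\begin{gather}
\delta\cV=-3\cV|v|^2\ ,\qquad \delta A=3B|u|^2\ ,\qquad
\delta B=2E\langle u,v\rangle-B|v|^2\ ,\nonumber\\
\delta C=6B\langle u,v\rangle-3E|u|^2\ .
\end{gather}
The quantities $E=p^0\cV$ and $s=\beta/(2\cV)$ follow $\cV$. The parts of the charges which are
primitive with respect to $J+v$ are, to first order,
\begin{equation}
P_\perp=-\frac{Eu+Bv}{\cV}\ ,\qquad Q_\perp=6Bu+2Cv\ .
\end{equation}
We write the first term of (\ref{pot}) as $U=f/\cV$, where
\begin{equation}\label{f}
f=\frac{|W|^2+(2k+1)|Y|^2}{2m}\ ,\qquad m=4(1+s)\ ,
\end{equation}
and regard $U$ as a function of $\cV,A,B,C$. By (\ref{deltas}), the attractor equation
$\delta_2V=0$ reads $3\cV U_\cV+2BU_B+CU_C=0$. We use it to eliminate $U_\cV$ and get
\begin{equation}
\cV\,\delta V=h_{uu}|u|^2+2h_{uv}\langle u,v\rangle+h_{vv}|v|^2\ ,
\end{equation}
with
\begin{align}
h_{uu}&=3B\,(f_A+B)+3E\,(E-f_C)\ ,\nonumber\\
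h_{vv}&=B\,(f_B+3B)+C\,(f_C+C/3)\ ,\\
h_{uv}&=E\,(f_B+3B)+3B\,(f_C+C/3)\ .\nonumber
\end{align}
Let $W=W_1+iW_2$ and $Y=Y_1+iY_2$. From (\ref{WY}), (\ref{f}) and (\ref{kid}),
\begin{align}
mB&=W_1-Y_1\ , & mf_A&=W_1+(2k+1)Y_1\ ,\nonumber\\
mC&=3W_2+3(2k-1)Y_2\ , & mf_B&=3W_1-3(2k-1)Y_1\ ,\label{inv}\\
mE&=(2k+1)Y_2-W_2\ , & mf_C&=W_2+Y_2\ .\nonumber
\end{align}
It follows that
\begin{align}
\tfrac16m^2h_{uu}&=(W_1-Y_1)(W_1+kY_1)+\big(W_2-(2k+1)Y_2\big)(W_2-kY_2)\ ,\nonumber\\
\tfrac16m^2h_{vv}&=(W_1-Y_1)(W_1-kY_1)+\big(W_2+(2k-1)Y_2\big)(W_2+kY_2)\ ,\\
\tfrac16m^2h_{uv}&=(3k+1)W_1Y_2+(k-1)W_2Y_1-2k(k+1)Y_1Y_2\ .\nonumber
\end{align}
On the solution (\ref{sol}) we have
\begin{gather}
W_1Y_1\pm W_2Y_2=-k^2r^2\cos(3\theta\mp\theta)\ ,\nonumber\\
W_2Y_1\pm W_1Y_2=-k^2r^2\sin(3\theta\pm\theta)\ .
\end{gather}
Substituting these, we find
\begin{align}
\tfrac12(h_{uu}+h_{vv})&=\frac{6r^2}{m^2}\,k^2(k^2+1)\ ,\nonumber\\
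\tfrac12(h_{uu}-h_{vv})+ih_{uv}&=-\frac{6r^2}{m^2}\,k\,e^{2i\theta}
\big(2k^2e^{2i\theta}-(k^2-1)\big)\ .
\end{align}
The eigenvalues $h_\pm$ of the $2\times2$ matrix $h$ are the first quantity plus or minus the
modulus of the second. The metric on these modes is $(6/m)(|u|^2+|v|^2)$, and
$V=r^2N/(2m\cV)$. Hence $\mu_\pm=m^2h_\pm/(3r^2N)$, which is Eq.(\ref{mu}).

Lastly, (\ref{inv}) and (\ref{sol}) give
\begin{align}
m^2(3B^2-CE)&=3\big(|W-Y|^2-4k^2Y_2^2\big)\nonumber\\
&=3r^2\big(k^4+1+2k^2\cos2\theta-4k^2\sin^2\theta\big)=3r^2\Lambda\ .
\end{align}
Together with (\ref{DeltaJ}) this yields $\Delta\cdot J/V=6\Lambda/(mN)$. Since $m=12k/(2k+1)$, we
obtain Eq.(\ref{DeltaLambda}).

\section{Computational details for the $D0-D6$ system}

Expanding (\ref{f}) in $s$, we have
\begin{align}
f={}&\tfrac12\big(A^2+3B^2+\tfrac13C^2+E^2\big)\nonumber\\
&+\tfrac{s}{4}\big(A^2-18AB+9B^2-C^2-6CE-E^2\big)+O(s^2)\ .
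\end{align}
We evaluate $\hat V$ at $z=b+i(1+\rho)^{1/3}\hat J$, and treat $b,\rho,\sigma,\hat\beta$ as
independent small quantities of first order. Write $b=b_\parallel\hat J+u$ and
$\sigma=\sigma_\parallel\hat J^2+\sigma_\perp$, so that $\sigma_\parallel=\sigma\cdot\hat J$. For
the polynomial (\ref{what}) we have $\cV=E=1+\rho$, and $A=\eta+\sigma\cdot b$ up to third order.
Up to second order terms,
\begin{equation}
B=-b_\parallel\ ,\quad C=\sigma_\parallel\ ,\quad P_\perp=-u\ ,\quad Q_\perp=\sigma_\perp\ ,
\quad s=\hat\beta/2\ .
\end{equation}
Through second order, (\ref{pot}) then becomes
\begin{align}
\hat V={}&1+\tfrac12\rho^2+\tfrac32b_\parallel^2+3|u|^2+\eta\,\sigma\cdot b
+\tfrac16\sigma_\parallel^2+\tfrac1{12}|\sigma_\perp|^2\nonumber\\
&+\tfrac14\hat\beta\big(9\eta b_\parallel-\rho-3\sigma_\parallel\big)+c\,\hat\beta^2\nonumber\\
={}&1+\tfrac12\big(\rho-\tfrac14\hat\beta\big)^2
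+\tfrac32\big(b_\parallel+\tfrac13\eta\sigma_\parallel+\tfrac34\eta\hat\beta\big)^2
+3\big|u+\tfrac16\eta\sigma_\perp\big|^2\nonumber\\
&-\tfrac32\hat\beta\,\sigma\cdot\hat J+c'\hat\beta^2\ ,\label{squares}
\end{align}
where $c$ and $c'$ are numerical constants. The Hessian in $(b,\rho)$ is positive definite. By the
implicit function theorem and the compactness of $\Sigma_0$, the solution for $(b,\rho)$ is unique
in a fixed tube and is analytic in $(\hat J,\sigma,\hat\beta)$. The reduced potential
$\hat V_{\rm red}$ is then analytic too, and by (\ref{squares}) its Taylor expansion through
second order is $1-\frac32\hat\beta\,\sigma\cdot\hat J+c'\hat\beta^2$. In particular the terms
quadratic in $\sigma$ cancel.

For $\sigma=0$, every line $z=t\hat J$ is aligned. The restriction of $\hat V$ to it has a
critical point near $t=i$, which is a critical point of $\hat V$ by \S3.1. By uniqueness this is
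the solution for $(b,\rho)$. The value of $\hat V$ there does not depend on $\hat J$. Consequently
every $\hat J$ dependent term in the Taylor series of $\hat V_{\rm red}$ contains at least one
factor of $\sigma$. Apart from $-\frac32\hat\beta\,\sigma\cdot\hat J$, these terms are
$O(\sigma^3)$, $O(\sigma^2\hat\beta)$ or $O(\sigma\hat\beta^2)$. Since $\sigma=O(L^{-2})$ and
$\hat\beta=O(L^{-3})$, they are $O(L^{-6})$. By analyticity the same bound holds for their
derivatives with respect to $\hat J$. This proves Eq.(\ref{red}).

\begin{thebibliography}{99}

\bibitem{FKS}
S.~Ferrara, R.~Kallosh, A.~Strominger, Phys.\ Rev.\ {\bf D52} (1995) 5412 [hep-th/9508072].

\bibitem{FGK}
S.~Ferrara, G.~W.~Gibbons, R.~Kallosh, Nucl.\ Phys.\ {\bf B500} (1997) 75 [hep-th/9702103].

\bibitem{GIJT}
K.~Goldstein, N.~Iizuka, R.~P.~Jena, S.~P.~Trivedi, Phys.\ Rev.\ {\bf D72} (2005) 124021
[hep-th/0507096].

\bibitem{TT}
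P.~K.~Tripathy, S.~P.~Trivedi, JHEP {\bf 0603} (2006) 022 [hep-th/0511117].

\bibitem{NTT}
S.~Nampuri, P.~K.~Tripathy, S.~P.~Trivedi, JHEP {\bf 0708} (2007) 054 [arXiv:0705.4554].

\bibitem{FM}
S.~Ferrara, A.~Marrani, Phys.\ Lett.\ {\bf B652} (2007) 111 [arXiv:0706.1667].

\bibitem{CDGP}
P.~Candelas, X.~C.~de la Ossa, P.~S.~Green, L.~Parkes, Nucl.\ Phys.\ {\bf B359} (1991) 21.

\bibitem{HKTY}
S.~Hosono, A.~Klemm, S.~Theisen, S.-T.~Yau, Commun.\ Math.\ Phys.\ {\bf 167} (1995) 301
[hep-th/9308122].

\bibitem{BMR}
S.~Bellucci, A.~Marrani, R.~Roychowdhury, ``Topics in Cubic Special Geometry,'' arXiv:1011.0705.

\bibitem{BFMS1}
S.~Bellucci, S.~Ferrara, A.~Marrani, A.~Shcherbakov, JHEP {\bf 0802} (2008) 088
[arXiv:0710.3559].

\bibitem{BFMS2}
S.~Bellucci, S.~Ferrara, A.~Marrani, A.~Shcherbakov, Phys.\ Lett.\ {\bf B672} (2009) 77
[arXiv:0811.3494].

\bibitem{DT}
P.~Dominic, P.~K.~Tripathy, ``Non-Supersymmetric Stringy Attractors,'' arXiv:1109.6918.

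\bibitem{ZZ}
A.~Zhang, Y.~Zhou, ``Horizon resonances, near-extremal thermodynamics and singular non-BPS black
holes in Calabi-Yau compactifications,'' arXiv:2611.39093.

\bibitem{Shmakova}
M.~Shmakova, Phys.\ Rev.\ {\bf D56} (1997) 540 [hep-th/9612076].

\bibitem{Voisin}
C.~Voisin, {\it Hodge Theory and Complex Algebraic Geometry I}, Cambridge University Press (2002),
chapter 6.

\bibitem{SV}
K.~Saraikin, C.~Vafa, Class.\ Quant.\ Grav.\ {\bf 25} (2008) 095007 [hep-th/0703214].

\bibitem{Yau}
S.-T.~Yau, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 74} (1977) 1798.

\end{thebibliography}
\end{document}
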